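\documentclass[prl,letterpaper,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Imag}{\mathrm{Im}\,}
\newcommand{\Ttp}{T_\mathrm{tp}}

\begin{document}

\title{Sharp conditions and optimal rate for thermalization in a finite classical heat bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a harmonic test particle of mass $M$, followed along a single trajectory, acquires the Boltzmann distribution of a bath of $N$ oscillators of mass $m$ with random frequencies in a finite band. We prove that this happens if and only if $N^{-2}\ll m/M\ll N^{-1}$ and the test particle frequency lies inside the band by an explicit margin. At a given frequency, the smallest attainable temperature deficit is asymptotic to a constant times $\ln N/N$, and is reached for $m/M$ proportional to $1/(N\ln N)$. Both constants are obtained in closed form. Thermalization persists however late the sampling begins.
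\end{abstract}

\maketitle

A particle coupled linearly to many oscillators is the standard mechanical model of Brownian motion \cite{FKM,Ullersma,CL}. If the oscillators form a suitable continuum, the particle obeys a Langevin equation and relaxes to their temperature. A small environment supplies only finitely many frequencies in a bounded interval, and the motion is then quasiperiodic. One can still ask whether the energies visited in the course of time have a Boltzmann histogram. Smith and Onofrio \cite{SO} examined this question numerically and found complete thermalization only within certain ranges of the particle frequency and of the mass ratio. Further simulations followed \cite{Wei,Hasegawa}.

Analytical work covers parts of the problem. For infinite baths, modes localized outside the band are known to obstruct thermalization \cite{Cukier,Dhar,Pagel,Plyukhin}. The closest rigorous study of a finite bath, by Bonetto and Maiocchi \cite{BM}, concerns a probe attached to a chain. It controls ensemble correlation functions up to times of order $N$, at small $N$-independent coupling, and leaves aside frequencies near the band edges. Time averages in finite harmonic systems go back to Mazur and Montroll \cite{MM}. Inverse participation ratios are a familiar measure of equilibration in quantum theory \cite{Linden}, and their mean has been calculated for a level coupled to a random spectrum \cite{Kohler} (see also \cite{Dubail}). We know of no derivation of the ranges observed in Ref.~\cite{SO}, or of the accuracy that a bath of given size can reach. In this paper we prove four results for that model. (I) At every $N$, one spectral quantity controls the whole histogram. (II) At fixed total bath mass the histogram has an explicit limit, which is not Boltzmann at any temperature. (III) Thermalization is equivalent to explicit conditions on the masses and frequencies. (IV) There is an optimal mass ratio, which we compute together with the residual error.

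We consider the Hamiltonian
\begin{equation}
H=\frac{P^2}{2M}+\frac12M\Omega^2Q^2+\sum_{n=1}^N\left[\frac{p_n^2}{2m}+\frac{m\omega_n^2}{2}(q_n-Q)^2\right],\qquad \Omega>0 .
\end{equation}
The $\omega_n$ are independent, with a probability density $f$ that is Lipschitz and strictly positive on the band $[\omega_-,\omega_+]$, where $\omega_->0$. This includes the densities of states used in Refs.~\cite{SO,Wei}. As there, $Q=P=0$ initially, the bath oscillators are drawn from the Boltzmann distribution at temperature $T$, and $\xi=Nm/M$. We set $k_BT=1$. Brackets $\langle\cdot\rangle$ denote the average over initial data at fixed frequencies, and $\EE$ the average over frequencies.

Let $E(t)=P^2/2M+M\Omega^2Q^2/2$, and let $F(\cE)$ be the fraction of the interval $[t_0,t_0+\tau]$ during which $E\le\cE$. Unless stated otherwise we take $\tau\to\infty$ at fixed $N$. The limiting distribution exists by the Kronecker--Weyl theorem. Its mean is the effective temperature $\Ttp$, and its (Wasserstein) distance from the Boltzmann law is
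\begin{equation}
W=\int_0^\infty\left|F(\cE)-(1-e^{-\cE})\right|d\cE\ \ge\ |\Ttp-1| .
\end{equation}
A sequence of systems with $N\to\infty$ is said to {\sl thermalize} if $\langle W^2\rangle\to0$ in probability over the frequencies.

The normal modes are found in the usual way \cite{Ullersma}. Put $\epsilon=m/M$, $y=\Omega^2$, $x_n=\omega_n^2$ and $x_\pm=\omega_\pm^2$, and let $\varrho(x)=f(\sqrt x)/(2\sqrt x)$ be the density of the $x_n$. In mass-weighted coordinates the force matrix has nonzero entries $K_{00}=y+\epsilon\sum_nx_n$, $K_{0n}=K_{n0}=-\sqrt\epsilon\,x_n$ and $K_{nn}=x_n$. Eliminating the bath gives
\begin{equation}
G(z)\equiv[(K-z)^{-1}]_{00}=-\frac1{D(z)}=\sum_{k=0}^N\frac{a_k}{\lambda_k-z},\qquad
D(z)=z-y+\epsilon\sum_n\frac{zx_n}{x_n-z}.
\label{D}
\end{equation}
The squared eigenfrequencies $\lambda_k=\nu_k^2>0$ are the zeros of $D$. One {\sl interior} mode ($0<k<N$) lies in each gap between consecutive $x_n$, and the two {\sl outer} modes $k=0,N$ lie below and above all the $x_n$. We define
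\begin{equation}
a_k^{-1}=D'(\lambda_k)=1+\epsilon\sum_n\frac{x_n^2}{(x_n-\lambda_k)^2},\qquad
b_k=\frac{ya_k}{\lambda_k},\qquad w_k=\frac{a_k+b_k}2,\qquad \Delta=\sum_{k=0}^Nw_k^2 .
\end{equation}
The $a_k$ sum to one, and so do the $b_k$, because $yG(0)=1$.

Result (I) is that, {\sl for every $N$, all masses and any distinct bath frequencies,}
\begin{equation}
\langle\Ttp\rangle=1-\Delta,\qquad
\frac\Delta2\le\langle(\Ttp-1)^2\rangle\le\Delta,\qquad
\frac\Delta2\le\langle W^2\rangle\le20\Delta .
\label{I}
\end{equation}
Thermalization is therefore equivalent to $\Delta\to0$ in probability.

To prove Eq.~(\ref{I}), let $Z=(X,Y)=(\sqrt M\Omega Q,P/\sqrt M)$, so that $E=|Z|^2/2$. In normal coordinates $X=\sum_k\sqrt{b_k}\,u_k$ and $Y=\sum_k\sqrt{a_k}\,v_k$. Each pair $(u_k,v_k)$ rotates at frequency $\nu_k$ and has conserved energy $E_k=(u_k^2+v_k^2)/2$. The $\nu_k$ are distinct, so $\Ttp=\sum_kw_kE_k$.

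In the Gibbs state of $H$ all $u_k,v_k$ are independent standard Gaussians, and our initial state is the Gibbs state conditioned on $Z=0$. Thus $u$ and $v$ are independent Gaussian vectors with covariances $\delta_{kl}-\sqrt{b_kb_l}$ and $\delta_{kl}-\sqrt{a_ka_l}$. It follows that $\langle E_k\rangle=1-w_k$, which is the first claim. Wick's theorem gives
\begin{equation}
\langle(\Ttp-1)^2\rangle=\Delta+\Delta^2-2\sum_kw_k^3+\frac12\Big(\sum_kw_ka_k\Big)^2+\frac12\Big(\sum_kw_kb_k\Big)^2 .
\end{equation}
By convexity the last two terms add up to a number between $\Delta^2$ and $\sum w_k^3$. Moreover $\Delta^2\le\sum w_k^3\le\Delta^{3/2}$. The right side is therefore at most $\Delta$, and at least $\Delta(1-2\sqrt\Delta+2\Delta)\ge\Delta/2$. This also gives the lower bound on $\langle W^2\rangle$.

For the upper bound let $Z^G(t)$ be the stationary process started from the Gibbs state. Its correlation matrix is
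\begin{equation}
\Phi(t)=\langle Z^G(t)Z^G(0)^T\rangle=\sum_k
\begin{pmatrix}b_k\cos\nu_kt&\sqrt{a_kb_k}\sin\nu_kt\\-\sqrt{a_kb_k}\sin\nu_kt&a_k\cos\nu_kt\end{pmatrix}.
\label{Phi}
\end{equation}
In the Hilbert--Schmidt norm $\|\Phi\|^2\le2$, and the long-time average of $\|\Phi\|^2$ is $2\Delta$. Our process can be realized as $Z(t)=Z^G(t)-\Phi(t)Z^G(0)$, which is independent of $Z^G(0)$ and has covariance at most the identity. Since $E^G-E=Z\cdot\Phi Z^G(0)+|\Phi Z^G(0)|^2/2$,
\[
\langle(E^G-E)^2\rangle\le\|\Phi\|^2+\tfrac34\|\Phi\|^4\le\tfrac52\|\Phi\|^2 .
\]
The distance between the histograms of $E$ and $E^G$ is at most the time average of $|E^G-E|$.

It remains to treat the histogram of $E^G$. The indicator of $|Z|^2/2\le\cE$ is rotation invariant, so its covariance at times $t$ and $t'$ depends only on the singular values $\sigma_1,\sigma_2\le1$ of $\Phi(t-t')$. By Mehler's formula this covariance is $\sum_{i+j>0}h_{ij}^2\sigma_1^i\sigma_2^j$, where $h_{ij}$ are the normalized Hermite coefficients of the indicator. Terms with $i+j=1$ vanish by parity, so the covariance is at most $\|\Phi(t-t')\|^2e^{-\cE}(1-e^{-\cE})$ \cite{Arcones}. Minkowski's inequality and $\int_0^\infty[e^{-\cE}(1-e^{-\cE})]^{1/2}d\cE=\pi/2$ now give, for any window,
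\begin{equation}
\langle W^2\rangle^{1/2}\le\frac\pi2\left[\frac1\tau\int_{-\tau}^{\tau}\Big(1-\frac{|t|}\tau\Big)\|\Phi\|^2dt\right]^{1/2}
+\left[\frac5{2\tau}\int_{t_0}^{t_0+\tau}\|\Phi\|^2dt\right]^{1/2}.
\label{window}
\end{equation}
Fatou's lemma for $\tau\to\infty$, together with $(\pi/\sqrt2+\sqrt5)^2<20$, completes the proof of (I).

To evaluate $\Delta$ for a random bath we need three estimates. We choose the unit of time so that $x_+-x_-=1$. Positive constants $c,C$ depend on $f$, and on $\Omega$ and $\xi$ only through such bounds on them as are explicitly assumed. Let
\begin{equation}
\bar D(z)=\EE D(z)=z-y+\xi\int\frac{zx\,\varrho(x)}{x-z}\,dx,\qquad \bar G=-1/\bar D .
\end{equation}
Like $G$, the function $\bar G$ is the Stieltjes transform of a probability measure, so $\int\Imag\bar G(\lambda+i\eta)\,d\lambda=\pi$ for $\eta>0$.

The first estimate concerns the interior modes and holds down to the level spacing. For $z=\lambda+i\eta$ with $\lambda\in[x_-,x_+]$ and $1/N\le\eta\le1$, for all $y$ and $\xi$, and for $\ell\ge2$,
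\begin{equation}
\EE\left(\frac{\xi}{\Imag D(z)}\right)^\ell\le C_\ell,\qquad
\EE|G(z)|^\ell\le C_\ell\,\xi^{1-\ell}\,\Imag\bar G(z).
\label{local}
\end{equation}
Indeed, $\Imag D=\eta+\epsilon\eta\sum_nx_n^2/|x_n-z|^2$. Take $s\ge1$. If $s\eta\le1$, Chernoff's bound shows that at least $cNs\eta$ of the $x_n$ lie within $s\eta$ of $\lambda$, except with probability $e^{-cs}$. These terms alone give $\Imag D\ge c\xi/s$. If $s\eta>1$, then always $\Imag D\ge c\xi\eta\ge c\xi/s$. This proves the first bound.

For the second we use Rosenthal's inequality \cite{Rosenthal}, which states that $\EE|\sum Y_n|^\ell\le C_\ell[(\sum\EE|Y_n|^2)^{\ell/2}+\sum\EE|Y_n|^\ell]$ for independent centered variables. Each term of the sum in Eq.~(\ref{D}) has $\ell$th absolute moment at most $C_\ell\epsilon^\ell\eta^{1-\ell}$, so $\EE|D-\bar D|^\ell\le C_\ell\xi^\ell$. Since $|G|\le|\bar G|(1+|D-\bar D|/\Imag D)$, the Cauchy--Schwarz inequality gives $\EE|G|^\ell\le C_\ell|\bar G|^\ell$. Finally $\Imag\bar D\ge c\xi$, whence $|\bar G|\le C/\xi$ and $|\bar G|^2\le C\,\Imag\bar G/\xi$. This proves Eq.~(\ref{local}).

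Now $2\eta\,\Imag G(\lambda+i\eta)\ge\sum_{|\lambda_k-\lambda|\le\eta}a_k$. We take $\eta=1/N$, raise this to the power $\ell$ and integrate over $\lambda$ in the band. For any set $J$, with $1/N$-neighborhood $J'$, we obtain
\begin{equation}
\EE\sum_{0<k<N,\ \lambda_k\in J}a_k^\ell\le\frac{C_\ell}{(N\xi)^{\ell-1}}\int_{J'}\Imag\bar G(\lambda+i/N)\,d\lambda\le\frac{\pi C_\ell}{(N\xi)^{\ell-1}} .
\label{interior}
\end{equation}
For bounded $\Omega$, the interior part $\Delta_\mathrm{in}=\sum_{0<k<N}w_k^2$ therefore has mean at most $C/(N\xi)$.

The second estimate is a lower bound. For each $\theta\in(0,1)$ and all $N$, $y$ and $\xi$,
\begin{equation}
\mathrm{Prob}\left[\Delta\ge\frac{c_\theta}{1+N\xi}\right]\ge1-\theta .
\label{lower}
\end{equation}
Let $\mu$ be any probability measure with Stieltjes transform $-1/\mathcal D$. The real part of $1-ir/\mathcal D(y'+ir)$ is the $\mu$-average of $(\lambda-y')^2/[(\lambda-y')^2+r^2]$, and $|\mathcal D(y'+ir)|\ge r$. Hence
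\begin{equation}
\mu\{|\lambda-y'|\ge r\}\le\frac2r\,|\mathcal D(y'+ir)-ir| .
\label{tail}
\end{equation}
Apply this to $\mu=\sum a_k\delta_{\lambda_k}$ with $r=L(\xi+1/N)$ and $L\ge1$. By continuity we can choose $y'$ with $\mathrm{Re}\,\bar D(y'+ir)=0$. At this point $|\bar D-ir|=\Imag\bar D-r\le C\xi$, and the variance of $D$ is at most $C\xi^2[1/(Nr)+1/N]\le C\xi^2$. The mean weight outside $(y'-r,y'+r)$ is thus at most $C/L$. By interlacing, the mean number of modes inside is at most $1+CNr$. For large $L$, Markov's inequality shows that with probability at least $1-\theta$ half of the weight is carried by at most $C_\theta(1+N\xi)$ modes. The Cauchy--Schwarz inequality and $w_k\ge a_k/2$ give Eq.~(\ref{lower}).

The third estimate concerns the outer modes. Suppose that $y$ and $\xi$ are bounded and $N\xi\to\infty$. Put $c_\pm=x_\pm^2\varrho(x_\pm)=\omega_\pm^3f(\omega_\pm)/2$. Since $\varrho$ is Lipschitz and positive, for bounded $s>0$
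\begin{equation}
\pm\bar D(x_\pm\pm s)=\pm(x_\pm-y)+s-\xi\left[c_\pm\ln(1/s)+O(1)\right],\qquad
\bar D'(x_\pm\pm s)-1\asymp\xi/s ,
\label{edge}
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. Thus $\bar D$ has exactly one zero $\lambda_\pm=x_\pm\pm\delta_\pm$ on each side of the band, with $\delta_\pm$ bounded and $\lambda_->0$. We define
\begin{equation}
a_\pm=\frac1{\bar D'(\lambda_\pm)}\asymp\frac{\delta_\pm}{\delta_\pm+\xi},\qquad b_\pm=\frac{ya_\pm}{\lambda_\pm},\qquad w_\pm=\frac{a_\pm+b_\pm}2 .
\label{apm}
\end{equation}
The estimate is that, in probability,
\begin{equation}
a_N^2=[1+o(1)]\,a_+^2+o(1/N\xi),\qquad a_0^2=[1+o(1)]\,a_-^2+o(1/N\xi).
\label{outer}
\end{equation}
The same holds with $w$ in place of $a$ if $y$ is also bounded away from zero.

We give the argument for the upper edge, the lower one being its mirror image. At $x_++s$ the standard deviations of $D$ and $D'$ are at most $C\xi(Ns)^{-1/2}$ and $C(\xi/s)(Ns)^{-1/2}$. Above the largest $x_n$, $D$ increases and $D'$ decreases. By passing to subsequences we may assume that $N\delta_+$ either diverges or is bounded.

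In the first case fix a small $\theta>0$. At $s=(1\pm\theta)\delta_+$ we have $\pm\bar D\ge c\theta\xi$ by Eq.~(\ref{edge}). Chebyshev's inequality places $\lambda_N$ between these two points with probability tending to one. At both points $D'/\bar D'\to1$ and $\bar D'=[1+O(\theta)]/a_+$. Hence $a_N/a_+\to1$ and $\lambda_N-\lambda_+=o(\delta_+)$. In the second case take $s=(N\xi)^{1/4}/N$, which eventually exceeds $2\delta_+$. Then $\bar D(x_++s)\ge c\xi$, so with probability tending to one $\lambda_N<x_++s$ and $a_N\le1/D'(x_++s)\le C(N\xi)^{-3/4}$. Since also $a_+\le C/(N\xi)$, Eq.~(\ref{outer}) follows. If $y$ is bounded away from zero, so is $\lambda_-$, and the statement for $w$ follows too.

We can now describe the histogram when the total mass of the bath is held fixed. Result (II) is that, {\sl for fixed $\Omega$ and $\xi$ and $N\to\infty$, the distance between $F$ and the law of $(X^2+Y^2)/2$ tends to zero in probability, where}
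\begin{equation}
X=\sigma_X\gamma_1+\sum_\pm\sqrt{2b_\pm E_\pm}\cos\phi_\pm,\qquad
Y=\sigma_Y\gamma_2+\sum_\pm\sqrt{2a_\pm E_\pm}\sin\phi_\pm .
\label{II}
\end{equation}
Here $\sigma_X^2=1-b_--b_+$ and $\sigma_Y^2=1-a_--a_+$ are positive, because $\bar G$ has spectral weight inside the band. The standard Gaussians $\gamma_{1,2}$ and the uniform phases $\phi_\pm$ are independent. The numbers $E_-=E_0$ and $E_+=E_N$ are the conserved energies of the outer modes in the given run. {\sl In the limit, this law is almost surely not a Boltzmann distribution at any temperature.}

For the proof, restrict the sums defining $Z$ and $\Phi$ to the interior modes, so that $Z_\mathrm{in}=Z^G_\mathrm{in}-\Phi_\mathrm{in}Z^G(0)$. The time average of $\|\Phi_\mathrm{in}\|^2$ is $2\Delta_\mathrm{in}\to0$, so we may replace $Z_\mathrm{in}$ by $Z^G_\mathrm{in}$. The covariance of the latter tends to $\mathrm{diag}(\sigma_X^2,\sigma_Y^2)$. For bounded continuous $h$ and integers $j,l$, Mehler's formula shows that the time average of $[h(Z^G_\mathrm{in})-\langle h\rangle]e^{i(j\nu_0+l\nu_N)t}$ has mean square $O(\Delta_\mathrm{in}^{1/2})$.

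The ratio $\nu_0/\nu_N$ is almost surely irrational. Indeed, it is analytic on the connected region $0<\omega_1<\dots<\omega_N$ and vanishes as $\omega_N\to\infty$, so its level sets have measure zero. Hence the joint time distribution of $Z^G_\mathrm{in}$ and the two outer phases tends to a Gaussian times a uniform distribution. The $E_\pm$ are bounded in probability, so Eq.~(\ref{II}) follows in the weak sense. The means also agree in the limit, because $\sum_{0<k<N}w_kE_k$ has variance at most $\Delta_\mathrm{in}$ and mean tending to $(\sigma_X^2+\sigma_Y^2)/2$. This gives convergence in distance.

The oscillating terms in Eq.~(\ref{II}) are bounded, so the exponential tail of the energy allows only the temperature $\max(\sigma_X^2,\sigma_Y^2)$. A Boltzmann law would also have this value as its mean, which requires $w_-E_-+w_+E_+=|\sigma_X^2-\sigma_Y^2|/2$. In the limit the left side is a positive quadratic form in four nondegenerate Gaussian variables, so equality has probability zero. This proves (II).

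The Boltzmann distributions at reduced temperature reported in Ref.~\cite{SO} can therefore only be approximate in this regime. The mean temperature tends to $1-w_-^2-w_+^2$, a function of $\Omega$ and $\xi$ given by Eq.~(\ref{apm}). For $\Omega\to\infty$ it behaves as $\xi\,\EE\omega_n^2/\Omega^2$. For $\Omega\to0$ it has a plateau, equal to $\xi+O(\xi^2)$ at small $\xi$. Both trends agree with those observed in Ref.~\cite{SO}.

True thermalization thus requires the masses to scale differently with $N$. Result (III) is the following. {\sl Let $\Omega$ and $m/M$ depend on $N$ in an arbitrary way. The test particle thermalizes if and only if}
\begin{equation}
N^2\frac mM\to\infty,\qquad N\frac mM\to0,\qquad
\frac{\omega_+^2-\Omega^2}\xi-c_+\ln\frac1\xi\to+\infty,\qquad
\frac{\Omega^2-\omega_-^2}\xi-c_-\ln\frac1\xi\to+\infty .
\label{III}
\end{equation}
The admissible frequencies fall short of each band edge by an amount of order $\xi\ln(1/\xi)$. In particular, a particle tuned to an edge never thermalizes.

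Consider first bounded $y$ and $\xi$. By Eq.~(\ref{apm}), $a_\pm\to0$ is equivalent to $\delta_\pm/\xi\to0$. This means that for every $\theta\in(0,1)$ we eventually have $\pm\bar D(x_\pm\pm\theta\xi)>0$. By Eq.~(\ref{edge}), that is equivalent to the last two conditions in Eq.~(\ref{III}). If all four conditions hold, then $y$ is eventually in the band and $w_\pm\to0$. Equations (\ref{interior}) and (\ref{outer}) then give $\Delta\to0$.

Conversely, suppose that $\Delta\to0$ in probability. Equation (\ref{lower}) forces $N\xi\to\infty$, which is the first condition. If $y+\xi\to\infty$ along a subsequence, then $\lambda_N\ge K_{00}\ge y+\xi x_-$ implies
\begin{equation}
a_N^{-1}\le1+\frac{\xi x_+^2}{(y+\xi x_--x_+)^2}\to1 ,
\label{strong}
\end{equation}
which contradicts $\Delta\ge a_N^2/4$. Hence $y$ and $\xi$ are bounded, and Eq.~(\ref{outer}) gives $a_\pm\to0$. The last two conditions follow. Their sum diverges, which for bounded $\xi$ requires $\xi\to0$. This proves (III). Equation (\ref{strong}) also shows that $\langle\Ttp\rangle\le3/4+o(1)$ as $\xi\to\infty$, whatever the value of $\Omega$. The shifted maxima seen at large $\xi$ in Refs.~\cite{SO,Wei} therefore do not approach complete thermalization.

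We turn to the dependence on the mass ratio within the window (\ref{III}). Fix $\Omega\in(\omega_-,\omega_+)$ and define
\begin{equation}
A=\frac2{\pi\Omega^2f(\Omega)^2},\qquad \kappa_\pm=\frac{2|\omega_\pm^2-\Omega^2|}{\omega_\pm^3f(\omega_\pm)},\qquad \kappa=\min(\kappa_-,\kappa_+).
\end{equation}
Result (IV) is that, {\sl if $\xi\to0$ and $N\xi\to\infty$, then in probability}
\begin{equation}
\Delta=[1+o(1)]\left(\frac A{N\xi}+w_-^2+w_+^2\right),\qquad w_\pm\asymp\frac{e^{-\kappa_\pm/\xi}}\xi .
\label{IV}
\end{equation}
{\sl Among all deterministic choices of the mass ratio, the smallest temperature deficit, and the mass ratio which attains it, are}
\begin{equation}
\Delta_\mathrm{min}=[1+o(1)]\,\frac A{2\kappa}\,\frac{\ln N}N,\qquad \frac mM=[1+o(1)]\,\frac{2\kappa}{N\ln N}.
\label{opt}
\end{equation}
By this we mean that a suitable sequence of this form attains $\Delta_\mathrm{min}$, and that for any sequence and any $\theta>0$ the probability of $\Delta<(1-\theta)A\ln N/(2\kappa N)$ tends to zero.

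The outer terms in Eq.~(\ref{IV}) follow from Eqs.~(\ref{edge})--(\ref{outer}), which give $\ln(1/\delta_\pm)=\kappa_\pm/\xi+O(1)$. It remains to show that $N\xi\Delta_\mathrm{in}\to A$. We average over a small shift of $y$, as in the spectral averaging method \cite{SW}, and then show that the average changes nothing. Let $\lambda_k(s)$ be the interior solutions of $D(\lambda)=s$, put $a_k(s)=1/D'(\lambda_k(s))$, and let $I(s)=\sum_{0<k<N}a_k(s)^2$. These are the interior modes of the system with $y$ replaced by $y+s$, so Eq.~(\ref{interior}) applies to them.

First we localize the sum. Let $|s|\le\xi$ and $R\ge4$, and take $N$ large. The probability density $\pi^{-1}\Imag\bar G(\lambda+i/N)$ of the shifted system has Stieltjes transform $-1/[\bar D(z+i/N)-s]$. Since $\varrho$ is Lipschitz, $|\bar D(z)-z+y|\le C\xi$ near $y$. Equation (\ref{tail}) with $y'=y+s$ and $r=(R-2)\xi$, inserted into Eq.~(\ref{interior}), gives
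\begin{equation}
N\xi\ \EE\sum_{0<k<N,\ |\lambda_k(s)-y|>R\xi}a_k(s)^2\le\frac CR .
\label{loc}
\end{equation}
The ratio $w_k/a_k$ is bounded for interior modes and equals $1+O(R\xi)$ when $|\lambda_k-y|\le R\xi$. Therefore $N\xi[\Delta_\mathrm{in}-I(0)]\to0$ in mean.

Next we bound the effect of the shift. With $\pi_n=\epsilon x_n^2/(x_n-\lambda)^2$ we have $|D''|\le C\epsilon^{-1/2}\sum_n\pi_n^{3/2}\le C\epsilon^{-1/2}(D')^{3/2}$. Since $da_k/ds=-a_k^3D''$, it follows that $|I'(s)|\le C\epsilon^{-1/2}\sum a_k(s)^{5/2}$. Equation (\ref{interior}) with $\ell=5/2$ then yields
\begin{equation}
N\xi\ \EE|I(s)-I(0)|\le C|s|/\xi .
\label{stab}
\end{equation}
Let $\chi\ge0$ be continuous, with unit integral and support in $[-\theta,\theta]$, where $\theta\le1$. Changing variables to $s=D(\lambda)$ in each gap, and writing $\lambda=y+\xi\zeta$, we find
\begin{equation}
N\xi\int\chi(s/\xi)\,I(s)\,\frac{ds}\xi=\int\chi\!\left(\frac{D(y+\xi\zeta)}\xi\right)\frac{N\xi}{D'(y+\xi\zeta)}\,d\zeta ,
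\label{avg}
\end{equation}
where $\lambda$ runs between the smallest and the largest $x_n$. With probability tending to one this range contains $|\zeta|\le R$. By Eq.~(\ref{loc}), the remainder has mean at most $C/R$.

Finally we find the law of the integrand. For fixed $\zeta$ and $\lambda=y+\xi\zeta$, let
\[
S_N=\frac{D(\lambda)}\xi-\zeta=\frac1N\sum_n\frac{\lambda x_n}{x_n-\lambda},\qquad
V_N=\frac{D'(\lambda)-1}{N\xi}=\frac1{N^2}\sum_n\frac{x_n^2}{(x_n-\lambda)^2}.
\]
For real $s_1$ and $s_2\ge0$, independence gives $\EE e^{is_1S_N-s_2V_N}=(1+\psi_N/N)^N$. Here $\psi_N=N\int\varrho\,(e^g-1)\,dx$, with $g=is_1\lambda x/r-s_2x^2/r^2$ and $r=N(x-\lambda)$. We split the integral at $|r|=L$. Dominated convergence applies for $|r|\le L$, while $e^g-1=is_1\lambda x/r+O(r^{-2})$ for $|r|>L$. Letting $N\to\infty$ and then $L\to\infty$,
\begin{equation}
\psi_N\to is_1y\ \mathrm{PV}\!\!\int\frac{x\varrho(x)}{x-y}\,dx+\varrho(y)\ \mathrm{PV}\!\!\int_{-\infty}^\infty\left(e^{is_1y^2/r-s_2y^2/r^2}-1\right)dr .
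\end{equation}
This limit is continuous at $s_1=s_2=0$. Hence $(S_N,V_N)$ converges in law to a pair $(S,V)$ whose law does not depend on $\zeta$. Setting $s_1=0$ gives $\EE e^{-s_2V}=\exp[-2y\varrho(y)\sqrt{\pi s_2}]$, and integration over $s_2$ gives
\begin{equation}
\EE\,\frac1V=\frac1{2\pi y^2\varrho(y)^2}=A .
\end{equation}

The limits at two different values of $\zeta$ are independent. Indeed, the joint transform contains, besides the two separate terms $\psi_N$, only the cross term $N\int\varrho\,(e^g-1)(e^{\tilde g}-1)\,dx$. This is $O(\ln(N\xi)/N\xi)$, because $|e^g-1|\le C\min(1,1/|r|)$ and the two centers are a distance of order $N\xi$ apart in $r$. Moreover $D'(\lambda)\ge N\,\Imag D(\lambda+i/N)$, so by Eq.~(\ref{local}) all moments of the integrand in Eq.~(\ref{avg}) are uniformly bounded for $|\zeta|\le R$. The integral over $|\zeta|\le R$ therefore has variance tending to zero, and mean tending to $\int_{-R}^R\EE[\chi(\zeta+S)/V]\,d\zeta$. As $R\to\infty$ this tends to $\EE V^{-1}=A$. Letting $\theta\to0$ in Eq.~(\ref{stab}) completes the proof of Eq.~(\ref{IV}).

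To obtain Eq.~(\ref{opt}), choose $\xi=2\kappa/(\ln N+2\ln\ln N)$. Then $w_\pm^2=O(1/N)$, and Eq.~(\ref{IV}) gives the stated value. For any other sequence we pass to subsequences. If $N\xi$ is bounded, Eq.~(\ref{lower}) shows that $\Delta$ is of order one. The same is true if $\xi$ stays away from zero, by Eqs.~(\ref{outer}) and (\ref{strong}). In the remaining case Eq.~(\ref{IV}) applies. If $\xi\ln N\le2\kappa(1+\theta)$, its first term is at least $A\ln N/[2\kappa(1+\theta)N]$. Otherwise the outer terms exceed $cN^{-1/(1+\theta)}\gg\ln N/N$. This proves (IV).

The term $A/(N\xi)$ equals the spacing $1/[Nf(\Omega)]$ of the bath frequencies divided by the damping rate $\pi\xi\Omega^2f(\Omega)/2$. The same dependence, with another prefactor, was found for the mean inverse participation ratio of a quantum level with Gaussian couplings \cite{Kohler}. Increasing $m/M$ reduces this term but strengthens the outer modes, and the competition produces the optimum. For the flat band $[20,100]$ and $\Omega=60$ used in Ref.~\cite{SO}, the formulas give $\kappa=1.024$ and $\Delta_\mathrm{min}\simeq0.55\ln N/N$. At $N=400$ the leading term of the optimal mass ratio is $8.5\times10^{-4}$, close to the value $10^{-3}$ used there. This comparison is only indicative, since the corrections decrease logarithmically.

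An infinite observation time is not needed. {\sl For $\Omega$ in the band, $\xi\le1$ and any window $[t_0,t_0+\tau]$,}
\begin{equation}
\langle W^2\rangle\le C(\Delta+\rho),\qquad \EE\rho\le\frac C\xi\left(\frac1N+\frac1\tau\right),
\label{finite}
\end{equation}
{\sl where $\rho\ge0$ does not depend on $t_0$.} To see this, note that each entry of $\Phi$ is, up to sign, the real or imaginary part of a sum $\sum_kh_ke^{i\nu_kt}$ with $0\le h_k\le2w_k$. The outer modes contribute at most $C\Delta$ to $\|\Phi\|^2$. For the interior modes, we bound the indicator of $|t-t_1|\le\tau$ by $2\,\mathrm{sinc}^2[(t-t_1)/2\tau]$, with $t_1=0$ or $t_0$. The Fourier transform of this function is at most $4\pi\tau$ in modulus and vanishes outside $[-1/\tau,1/\tau]$. Both averages in Eq.~(\ref{window}) are therefore at most $C(\Delta+\rho)$, where
\[
\rho=\sum_{0<k,l<N,\ |\lambda_k-\lambda_l|\le\eta}a_ka_l,\qquad \eta=\frac1N+\frac{2\omega_+}\tau .
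\]
If $\eta\le1$, then $\rho\le10\,\eta\int_{x_-}^{x_+}[\Imag G(\lambda+i\eta)]^2d\lambda$, whose mean is at most $C\eta/\xi$ by Eq.~(\ref{local}). If $\eta>1$, then simply $\rho\le1\le\eta/\xi$. This proves Eq.~(\ref{finite}). Under conditions (\ref{III}), any window with $\xi\tau\to\infty$ thus shows thermalization, even if it starts long after the time scale $N$. A window of length of order $N$ already gives the optimal order $\ln N/N$.

In conclusion, the frequency and mass ranges observed by Smith and Onofrio have an exact asymptotic form, Eq.~(\ref{III}), which is both necessary and sufficient. The lower limit on the mass ratio comes from the discreteness of the bath, and the upper limit from the two modes that split off its band. No choice of masses removes both effects, and the best compromise is Eq.~(\ref{opt}).

These results also limit the use of a resonator as a thermometer for a small harmonic environment, such as the nanomechanical structures that motivated Ref.~\cite{SO}. By Eqs.~(\ref{I}) and (\ref{opt}), a temperature read from the mean energy of one run has a root mean square relative error of order $\sqrt{\ln N/N}$ at best, however long the run. Direct access to the energies of all $N$ oscillators would give $1/\sqrt N$. Our proofs rely on linear couplings, independent frequencies and sharp band edges. Anharmonic baths, correlated spectra and densities that vanish at the edges are not covered by (II)--(IV).

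\end{document}
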